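\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mek}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of local exact controllability of the 1D nonlinear Schr\"odinger equation with Dirichlet boundary conditions}
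\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the cubic Schr\"odinger equation on an interval, with Dirichlet boundary conditions and a bilinear control acting in four directions. A theorem of Duca and Nersesyan states that it is locally exactly controllable near the ground state when the coefficient of the nonlinearity avoids a countable set. We give an elementary proof, valid for every value of the coefficient. On a time interval of small length~$T$, the control acts on the high modes with strength of order~$\sqrt T$, while the linearised cubic term produces an error of order~$T$. The remaining modes are handled by a three-term recurrence. One application of the inverse mapping theorem then gives the control and the trajectory together.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper is concerned with the controlled nonlinear Schr\"odinger (NLS) equation
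\begin{gather}
i\p_t\psi=-\p_{xx}^2\psi+\kappa|\psi|^2\psi+\lag u(t),Q(x)\rag\psi,\quad x\in I=(0,1),\label{0.1}\\
\psi(t,0)=\psi(t,1)=0.\label{0.2}
\end{gather}
The number $\kappa\in\R$ and the field $Q:I\to\R^q$ are fixed, and $u:[0,T]\to\R^q$ is the control.

Denote by $A$ the operator $-\p_{xx}^2$ with Dirichlet conditions. Its eigenfunctions are $\phi_k=\sqrt2\sin(k\pi x)$, with eigenvalues $\lambda_k=k^2\pi^2$, $k\ge1$. The states belong to the unit sphere $\mathcal S$ of $L^2=L^2(I;\C)$ and to the space $H^3_{(0)}=D(A^{3/2})$, normed by $\|f\|_{(3)}=\|A^{3/2}f\|_{L^2}$. A solution is a function in $C([0,T];H^3_{(0)})\cap H^1([0,T];L^2)$ that satisfies~\eqref{0.1} for almost every~$t$, or equivalently, that satisfies the Duhamel formula.

\begin{mt}
Let $Q\in H^3(I;\R^q)$. Suppose that the real span of the components of $Q$ contains $\mek$, $\cos(\pi x)$, $\cos(2\pi x)$, and a function $\mu$ such that, for some $c>0$,
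\begin{equation}\label{0.3}
\Big|\int_0^1\mu\,\phi_1\phi_k\,\dd x\Big|\ge\frac{c}{k^3},\quad k\ge1.
\end{equation}
Then, for every $\kappa\in\R$ and $T>0$, there is $\delta>0$ with the following property. Whenever $\psi_0,\psi_1\in H^3_{(0)}\cap\mathcal S$ satisfy $\|\psi_j-\phi_1\|_{(3)}<\delta$, $j=0,1$, one can find $u\in L^2([0,T];\R^q)$ and a solution $\psi$ of \eqref{0.1}, \eqref{0.2} with $\psi(0)=\psi_0$ and $\psi(T)=\psi_1$.
\end{mt}

This is the Main Theorem of Duca and Nersesyan~\cite{DN}, where it is stated for smooth $Q$ and for $\kappa$ outside an at most countable subset of $(-\infty,0)$. Here no value of $\kappa$ is excluded. Higher powers and a weaker condition on~$\mu$ are covered in Remarks~\ref{R:2.1} and~\ref{R:2.2}. We do not discuss the variant in~\cite{DN} with an additional potential and an abstract saturation hypothesis.

For $\kappa=0$, the first local exact controllability result is due to Beauchard \cite{B05}. Beauchard and Laurent~\cite{BL} discovered a smoothing property of the Duhamel integral which reduces the question to the classical inverse mapping theorem. They treated the case $\kappa=0$ under condition~\eqref{0.3}, and also the cubic equation with Neumann conditions. The NLS equation on the circle has recently been studied by Nersesyan~\cite{N26} and by Buffe, Duca, and Robert~\cite{BDR}. In these Neumann and periodic problems, the linearisation at a constant state has constant coefficients and leads to an explicit moment problem.

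In the Dirichlet case, the linearised equation contains the term $2\kappa\phi_1^2\Re\xi$, which couples the modes. The approach of~\cite{DN} is to solve a moment problem for the equation without this term, to treat the term as a compact perturbation, and to combine a closed image theorem with approximate controllability. The latter is obtained by saturation and a study of eigenvalues as functions of $\kappa$, which is the source of the exceptional set.

Our starting point is that it suffices to consider small $T$, and that the coupling term is then negligible at high frequencies. Without this term, the adjoint of the control-to-state map is bounded below by a multiple of $\sqrt T$ on sufficiently high modes; this follows from the Cauchy--Schwarz inequality. Restoring the term changes the map by $O(T)$ in norm, so the lower bound survives. It extends to all modes because the adjoint is injective. Thus we need no moment problem, no compactness of a resolving operator, no closed image theorem, and no spectral perturbation theory. We also apply the inverse mapping theorem to the trajectory and the control together, so that neither the Cauchy theory of the NLS equation nor time reversal is used.

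Several ingredients are borrowed, although all of them are proved below. The stationary solution and the idea of propagating the control along Fourier modes are taken from~\cite{DN}; saturation arguments go back to Agrachev and Sarychev~\cite{AS}. Lemma~\ref{L:1.1} and its proof are from~\cite[Lemma~1]{BL}. Lemma~\ref{L:1.2} is a weak form of Ingham's inequality~\cite{I36}, proved in the way that is classical for lacunary series~\cite[Chapter~V]{Z}. High-frequency estimates that are uniform on short time intervals are a known tool in observability theory, see for instance~\cite{BZ}. The weak convergence argument in Section~\ref{S:1.2} and the translation argument used for $\kappa=0$ are versions of the compactness--uniqueness method \cite{BLR,DO}. Inverting a map defined on state--control pairs is also standard, see~\cite{FI}.

\subsubsection*{Notation}

We set $J_T=[0,T]$, $\phi=\phi_1$, $\omega_k=\lambda_k-\lambda_1=\pi^2(k^2-1)$, and $\hat f_k=\int_0^1f\phi_k\,\dd x$.

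\smallskip\noindent
$H=H^3_{(0)}$ is regarded as a real Hilbert space, with scalar product $(f,g)=\Re\sum_k\lambda_k^3\hat f_k\overline{\hat g_k}$ and norm $\|\cdot\|=\|\cdot\|_{(3)}$. Linear always means $\R$-linear.

\smallskip\noindent
$X_T=C(J_T;H)$, and $Y=H^3\cap H^1_0(I;\C)$ carries the $H^3$-norm. The embedding $H\subset Y$ and the product $H^3\times Y\to Y$ are continuous.

\smallskip\noindent
$\TT=\{f\in H:\Re\hat f_1=0\}$, and $Pf=f-(\Re\hat f_1)\phi$ is the orthogonal projection onto $\TT$.

\smallskip\noindent
$U(t)=e^{-it(A-\pi^2)}$ multiplies $\hat f_k$ by $e^{-i\omega_kt}$. It is a strongly continuous group of isometries of $H$.

\smallskip\noindent
$C$ and $C_1$ denote positive constants independent of $T$.

\section{Controllability of the linearised equation}\label{S:1}

Only the span of the components of $Q$ matters, so we may take
$$
Q=(\mek,\cos(\pi x),\cos(2\pi x),\mu).
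$$
As $\phi^2=1-\cos(2\pi x)$, the constant control $u_*=(-\pi^2-\kappa,0,\kappa,0)$ satisfies $\lag u_*,Q\rag=-\pi^2-\kappa\phi^2$, and $\phi$ is a stationary solution for this control. With $\psi=\phi+\xi$ and $u=u_*+v$, Eq.~\eqref{0.1} becomes
\begin{gather}
\p_t\xi=-i(A-\pi^2)\xi+F(\xi,v),\label{1.1}\\
F(\xi,v)=-i\big(2\kappa\phi\Re\xi+\kappa|\xi|^2+\lag v,Q\rag\big)(\phi+\xi).\nonumber
\end{gather}
The linear part of $F$ is $B\xi-i\lag v,Q\rag\phi$, where $B\xi=-2i\kappa\phi^2\Re\xi$. The operator $B$ is bounded in $H$, because
\begin{equation}\label{1.2}
2\phi^2\phi_k=2\phi_k-\phi_{k-2}-\phi_{k+2},\quad k\ge1,
\end{equation}
where $\phi_0=0$ and $\phi_{-1}=-\phi_1$.

We shall use two elementary lemmas, whose proofs are in the Appendix.

\begin{lemma}\label{L:1.1}
For $T\le1/2$, the formula $(Gf)(t)=\int_0^tU(t-s)f(s)\,\dd s$ defines a linear operator $G:L^2(J_T;Y)\to X_T$ of norm at most $C$. Moreover, $|\hat g_k|\le Ck^{-3}\|g\|_Y$ for $g\in Y$.
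\end{lemma}

For a complex sequence $a\in\ell^2$, let
$$
h_a(t)=\Re\sum_{k\ge1}a_ke^{-i\omega_kt}.
$$
This is a Fourier series of period $2/\pi$, so it converges in $L^2_{\rm loc}(\R)$.

\begin{lemma}\label{L:1.2}
For every $T>0$, there is an integer $N(T)\ge2$ such that
$$
\|h_a\|_{L^2(J_T)}\ge\tfrac12\sqrt T\,\|a\|_{\ell^2}\quad\text{if $a_k=0$ for all $k<N(T)$.}
$$
\end{lemma}

For the rest of this section, $T\le1/2$ and $T\|B\|\le1/2$. Given $f\in L^2(J_T;Y)$, consider the problem
\begin{equation}\label{1.3}
\p_t\xi=\LL\xi+f,\quad\xi(0)=0,\qquad\text{where }\LL=-i(A-\pi^2)+B.
\end{equation}
Its integral form is $\xi=GB\xi+Gf$. Since $U(t)$ is an isometry of $H$, the operator $GB$ has norm at most $T\|B\|\le1/2$ in $X_T$. Hence there is a unique solution $\xi=(\Id-GB)^{-1}Gf$, and $\|\xi\|_{X_T}\le2\|Gf\|_{X_T}$. We write $\Lambda f=\xi(T)$. By Lemma~\ref{L:1.1},
\begin{equation}\label{1.4}
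\|\Lambda f-(Gf)(T)\|\le T\|B\|\,\|\xi\|_{X_T}\le CT\|f\|_{L^2(J_T;Y)}.
\end{equation}
Our aim is to prove that, for small $T$, the bounded operator
$$
\RR:L^2(J_T;\R^4)\to\TT,\qquad\RR v=P\Lambda(-i\lag v,Q\rag\phi),
$$
is surjective.

Let us record how the direction $\mu$ acts in the absence of $B$. For $z\in\TT$, set
$$
a_k(z)=-i\lambda_k^3m_k\overline{\hat z_k},\qquad m_k=\int_0^1\mu\,\phi\,\phi_k\,\dd x.
$$
By \eqref{0.3} and Lemma~\ref{L:1.1}, we have $c\le\lambda_k^{3/2}|m_k|\le C$, so that
\begin{equation}\label{1.5}
c\|z\|\le\|a(z)\|_{\ell^2}\le C\|z\|.
\end{equation}
Expanding in the basis $\{\phi_k\}$, we get, for $w\in L^2(J_T;\R)$,
\begin{equation}\label{1.6}
\big(G(-iw\mu\phi)(T),z\big)=\int_0^Tw(T-t)\,h_{a(z)}(t)\,\dd t.
\end{equation}

\subsection{Approximate controllability}\label{S:1.1}

\begin{proposition}\label{P:1.3}
The adjoint $\RR^*:\TT\to L^2(J_T;\R^4)$ is injective.
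\end{proposition}

\begin{proof}
Let $z\in\TT$ be orthogonal to the image of $\RR$.

\smallskip
{\it Case 1: $\kappa\ne0$.} Let $E$ be the real vector space of those finite sums $g=\sum g_k\phi_k$, $g_k\in\C$, for which
$$
(\Lambda(\chi g),z)=0\quad\text{for all }\chi\in L^2(J_T;\R).
$$
Since $\phi_2=2\cos(\pi x)\phi$ and $\phi_3=(1+2\cos(2\pi x))\phi$, the assumption on $z$ gives $i\phi_1,i\phi_2,i\phi_3\in E$.

Take $g\in E$ and a real function $\chi\in C^1(J_T)$ with $\chi(0)=0$. Then $\xi=\chi g$ solves \eqref{1.3} with $f=\chi'g-\chi\LL g$, and therefore
$$
\chi(T)(g,z)=-(\Lambda(\chi\LL g),z).
$$
The functions $\chi$ that also vanish at $T$ are dense in $L^2(J_T;\R)$, and $\LL g$ is a finite sum by \eqref{1.2}. Hence $\LL g\in E$. The choice $\chi(t)=t$ now gives $(g,z)=0$. Thus $E$ is invariant under $\LL$ and orthogonal to $z$.

By \eqref{1.2},
$$
\LL(i\phi_k)=\omega_k\phi_k,\qquad\LL\phi_k=-i(\omega_k+2\kappa)\phi_k+i\kappa\phi_{k-2}+i\kappa\phi_{k+2}.
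$$
So, if $k\ge2$ and $i\phi_{k-2},i\phi_k\in E$, then $\phi_k\in E$ and $i\phi_{k+2}\in E$. By induction, $E$ contains $i\phi_k$ for $k\ge1$ and $\phi_k$ for $k\ge2$. These vectors form an orthogonal basis of $\TT$, so $z=0$.

\smallskip
{\it Case 2: $\kappa=0$.} Now $\Lambda f=(Gf)(T)$, and \eqref{1.6} shows that $h=h_{a(z)}$ vanishes on $J_T$. Suppose that $h\ne0$, and let $(0,t_0)$ be the largest interval of this form on which $h=0$ almost everywhere; by periodicity, $T\le t_0<\infty$. The translates $h(\cdot+s)$, $0\le s\le T/2$, vanish on $J_{T/2}$. They are linearly independent, because the corresponding intervals $(0,t_0-s)$ are distinct. Each of them is of the form $h_b$, with $b_k=a_k(z)e^{-i\omega_ks}$. As there are infinitely many of them, some non-trivial real linear combination has zero coefficients for all $k<N(T/2)$. This combination is zero by Lemma~\ref{L:1.2}, a contradiction.

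Hence $h=0$ on $\R$. Since $a_1(z)$ is real for $z\in\TT$, it follows that $a(z)=0$, and $z=0$ by~\eqref{1.5}.
\end{proof}

\subsection{Exact controllability}\label{S:1.2}

\begin{proposition}\label{P:1.4}
There is $T_0>0$ such that $\RR$ is surjective for all $T\in(0,T_0]$.
\end{proposition}

\begin{proof}
{\it Step 1. High modes.} Let $z\in\TT$ and $v=(0,0,0,w)$, where $w$ has norm one in $L^2(J_T;\R)$. By \eqref{1.4} and \eqref{1.6},
$$
\|\RR^*z\|_{L^2}\ge(\RR v,z)\ge\int_0^Tw(T-t)\,h_{a(z)}(t)\,\dd t-C_1T\|z\|.
$$
Taking the supremum over $w$, we find
$$
\|\RR^*z\|_{L^2}\ge\|h_{a(z)}\|_{L^2(J_T)}-C_1T\|z\|.
$$
Choose $T_0\le1/2$ so that $T_0\|B\|\le1/2$ and $C_1\sqrt{T_0}\le c/4$, and fix $T\le T_0$. Then Lemma~\ref{L:1.2} and \eqref{1.5} give
\begin{equation}\label{1.7}
\|\RR^*z\|_{L^2}\ge\tfrac c4\sqrt T\,\|z\|\quad\text{if $\hat z_k=0$ for all $k<N(T)$.}
\end{equation}

\smallskip
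{\it Step 2. All modes.} A bounded operator between Hilbert spaces is surjective if and only if its adjoint is bounded below \cite[Theorem~2.20]{Br}. So, if $\RR$ is not surjective, there are unit vectors $z_n\in\TT$ with $\RR^*z_n\to0$. We may assume that they converge weakly. The limit lies in the kernel of $\RR^*$, so it is zero by Proposition~\ref{P:1.3}. Let $z_n'$ be obtained from $z_n$ by deleting the finitely many modes $k<N(T)$. Then $\|z_n-z_n'\|\to0$, whence $\|z_n'\|\to1$ and $\RR^*z_n'\to0$. This contradicts~\eqref{1.7}.
\end{proof}

\section{Proof of the Main Theorem}\label{S:2}

{\it Step 1. Construction of the trajectory.} Assume first that $T\le T_0$. Let $\VV$ be the orthogonal complement of $\ker\RR$ in $L^2(J_T;\R^4)$. By Proposition~\ref{P:1.4}, $\RR:\VV\to\TT$ is an isomorphism. Define
$$
\Phi:X_T\times\VV\to X_T\times\TT,\qquad\Phi(\xi,v)=\big(\xi-GF(\xi,v),\,P\xi(T)\big).
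$$
The product $H^3\times Y\to Y$ is continuous, and each term of $F$ contains at most one factor $v$. Thus $F$ is a continuous polynomial map from $X_T\times\VV$ to $L^2(J_T;Y)$. By Lemma~\ref{L:1.1}, $\Phi$ is smooth, and clearly $\Phi(0)=0$. The equation $D\Phi(0)(\xi,v)=(\eta,y)$ is equivalent to
\begin{align*}
\xi&=(\Id-GB)^{-1}\big(\eta+G(-i\lag v,Q\rag\phi)\big),\\
\RR v&=y-P\big[(\Id-GB)^{-1}\eta\big](T),
\end{align*}
and this system has exactly one solution. By the inverse mapping theorem, $\Phi$ is a local diffeomorphism at zero. Hence there is $\delta\in(0,1)$ such that, for $\psi_0,\psi_1$ as in the theorem, the equation
$$
\Phi(\xi,v)=\big(U(\cdot)(\psi_0-\phi),\,P(\psi_1-\phi)\big)
$$
has a solution with $\|\xi\|_{X_T}<1$. Its first component is the Duhamel formula for~\eqref{1.1}. So $\psi=\phi+\xi$ solves \eqref{0.1}, \eqref{0.2} with control $u=u_*+v$, and
$$
\psi(0)=\psi_0,\qquad P\psi(T)=P\psi_1.
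$$

\smallskip
{\it Step 2. The remaining coordinate.} The potential $\kappa|\psi|^2+\lag u,Q\rag$ is real, so $\frac{\dd}{\dd t}\|\psi\|_{L^2}^2=0$ and $\psi(T)\in\mathcal S$. Any $f\in\mathcal S\cap H$ with $\|f-\phi\|<1$ has $\Re\hat f_1>0$, and is therefore determined by its projection:
$$
f=Pf+\big(1-\|Pf\|_{L^2}^2\big)^{1/2}\phi.
$$
This applies to $\psi(T)$ and to $\psi_1$. Consequently, $\psi(T)=\psi_1$.

\smallskip
{\it Step 3. Arbitrary time.} If $T>T_0$, put $\tau=\min\{T_0,T/2\}$ and take the number $\delta$ corresponding to $\tau$. Steer $\psi_0$ to $\phi$ during $[0,\tau]$, stay at $\phi$ with the control $u_*$ during $[\tau,T-\tau]$, and steer $\phi$ to $\psi_1$ during $[T-\tau,T]$. \qed

\begin{remark}\label{R:2.1}
For $\kappa\ne0$, condition \eqref{0.3} is used only in \eqref{1.7}. Since $N(T)$ may be increased, it is needed only for large $k$. Formula \eqref{3.1} below gives
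$$
(k\pi)^3m_k=-4\pi\big(\mu'(0)+(-1)^k\mu'(1)\big)+o(1).
$$
So, for $\kappa\ne0$, one may replace \eqref{0.3} by the condition $|\mu'(0)|\ne|\mu'(1)|$.
\end{remark}

\begin{remark}\label{R:2.2}
The theorem holds for the nonlinearity $\kappa|\psi|^{2p}\psi$, with any integer $p\ge1$, if the span of the components of $Q$ contains $\mu$ and $\cos(j\pi x)$, $0\le j\le2p$ (cf.\ \cite[Remark~2.4]{DN}). Indeed, choose $u_*$ with $\lag u_*,Q\rag=-\pi^2-\kappa\phi^{2p}$. Then $F$ is still polynomial and $B\xi=-2ip\kappa\phi^{2p}\Re\xi$ is bounded in $H$. In Proposition~\ref{P:1.3}, the space $E$ contains $i\phi_1,\dots,i\phi_{2p+1}$, and the induction goes through because $\phi^{2p}\phi_k-(-\frac12)^p\phi_{k+2p}$ is a real combination of lower modes. Nothing else changes.
\end{remark}

\begin{remark}\label{R:2.3}
Let us indicate two differences from the arXiv version of~\cite{DN}. First, our recurrence starts from $i\phi_1,i\phi_2,i\phi_3$, the directions in which the trigonometric controls enter \eqref{1.3}, rather than from $\phi_1,\phi_2$. It divides only by $\kappa$ and by $\omega_k$, $k\ge2$, which is why no exceptional set appears. Second, the smallness estimate \eqref{1.4} takes the place of Lemma~3.2 there, which asserts that the Duhamel operator is compact from $L^2(J_T;H)$ to $X_T$. That assertion cannot be used as stated, since $G$ sends $U(\cdot)g$ to $t\mapsto tU(t)g$ for every $g\in H$.
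\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{L:1.1}}

For $g\in Y$, three integrations by parts give
\begin{equation}\label{3.1}
\lambda_k^{3/2}\hat g_k=\sqrt2\big((-1)^kg''(1)-g''(0)\big)-\sqrt2\int_0^1g'''(x)\cos(k\pi x)\,\dd x.
\end{equation}
This proves the second assertion. Now let $0\le t_1\le t_2\le T$. The functions $e^{i\omega_ks}$ are orthogonal on $[0,2/\pi]\supset J_T$, so Bessel's inequality yields
$$
\sum_{k\ge1}\Big|\int_{t_1}^{t_2}e^{i\omega_ks}w(s)\,\dd s\Big|^2\le\|w\|_{L^2(t_1,t_2)}^2.
$$
Apply \eqref{3.1} to $g=f(s)$, multiply by $e^{i\omega_ks}$, integrate over $[t_1,t_2]$, and take the $\ell^2$-norm in $k$. The two boundary terms are estimated by the last inequality. By Bessel's inequality in $x$, the integral term contributes at most $\int_{t_1}^{t_2}\|\p_x^3f(s)\|_{L^2}\,\dd s$. Therefore
$$
\Big\|\int_{t_1}^{t_2}U(-s)f(s)\,\dd s\Big\|\le C\|f\|_{L^2([t_1,t_2];Y)}.
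$$
It follows that $t\mapsto U(-t)(Gf)(t)$ is continuous in $H$, with norm at most $C\|f\|_{L^2(J_T;Y)}$. The same is then true of $Gf$. \qed

\subsection{Proof of Lemma \ref{L:1.2}}

By density, it is enough to consider a finite sum $g(t)=\sum_{k\ge N}a_ke^{-i\omega_kt}$, where $N\ge2$. Integrate the identity $2(\Re g)^2=|g|^2+\Re(g^2)$ over $J_T$. The diagonal terms of $|g|^2$ give $T\|a\|_{\ell^2}^2$. For all the other terms, use $|\int_0^Te^{i\theta t}\dd t|\le2/|\theta|$ and the Cauchy--Schwarz inequality in the pair of indices. We obtain
$$
2\|h_a\|_{L^2(J_T)}^2\ge\big(T-2\sqrt{\alpha_N}-2\sqrt{\beta_N}\big)\|a\|_{\ell^2}^2,
$$
where
$$
\alpha_N=\sum_{j,k\ge N,\ j\ne k}\frac1{(\omega_j-\omega_k)^2},\qquad
\beta_N=\sum_{j,k\ge N}\frac1{(\omega_j+\omega_k)^2}.
$$
Both series converge, because $\omega_j-\omega_k=\pi^2(j-k)(j+k)$, the map $(j,k)\mapsto(j-k,j+k)$ is injective, and $\omega_j+\omega_k\ge jk$ for $j,k\ge2$. Hence $\alpha_N,\beta_N\to0$ as $N\to\infty$, and it remains to choose $N$ with $2\sqrt{\alpha_N}+2\sqrt{\beta_N}\le T/2$. \qed

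\end{document}
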